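# Avoidance of Traps in Two-Time-Scale Stochastic Approximation: A Sharp Step-Size Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic approximation (SA) with a single step size almost surely avoids linearly unstable roots, or traps, when the noise is nondegenerate. We determine when this remains true for two-time-scale SA, whose step sizes $\alpha_n$ and $\beta_n$ satisfy $\beta_n/\alpha_n\to0$. For operators with $\delta$-Hölder Jacobians and general martingale noise, we prove that traps are avoided whenever $\alpha_n^{1+\delta}=O(\beta_n)$. For step sizes of orders $n^{-a}$ and $n^{-b}$ this condition reads $b\le(1+\delta)a$, and it is sharp for every $\delta\in(0,1]$. Beyond it, bounded and uniformly nondegenerate noise can make the iterates converge to a trap. If the noise comes from independent samples and is Lipschitz in the iterate, traps are avoided for all $0<a<b\le1$. The proofs apply the auxiliary sequence of Han, Li, Liang and Zhang to the difference of two coupled runs, where it yields an expanding cone that is uniform in the step-size ratio. Applications include stochastic gradient descent-ascent, single-loop bilevel optimization and momentum.

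## 1 Introduction

Stochastic approximation (SA) searches for a root of an operator using noisy evaluations. When there are several roots, a convergence theorem usually does not say which of them can be the limit. For a single step size, the theorems of Pemantle [24] and of Brandière and Duflo [6] supply the missing information: a linearly unstable root, called a *trap*, is the limit with probability zero. This is why stochastic gradient descent does not converge to strict saddle points.

We study the same question for two-time-scale SA [4],

$$
x_{n+1}=x_n-\alpha_n\big(F(x_n,y_n)+\xi_n\big),\qquad
y_{n+1}=y_n-\beta_n\big(G(x_n,y_n)+\psi_n\big). \tag{1}
$$

Here $x_n\in\mathbb R^{d_x}$ is the fast iterate, $y_n\in\mathbb R^{d_y}$ is the slow iterate, $\xi_n$ and $\psi_n$ are noise terms, and $\kappa_n:=\beta_n/\alpha_n\to0$. The scheme is used for adversarial training [14], bilevel optimization [15] and actor-critic learning [18]. These problems are typically nonconvex in $y$, so unstable roots are to be expected.

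Suppose that $x=H(y)$ solves $F(x,y)=0$. Then $y_n$ approximately performs SA for the reduced operator $G(H(\cdot),\cdot)$, and one expects it to avoid the unstable roots of that operator. The classical theorems do not give this conclusion.

- On the fast time scale, the instability has rate $O(\kappa_n)$ and disappears in the limit.
- On the slow time scale, the tracking error $x_n-H(y_n)$ is a perturbation of order $\sqrt{\alpha_n}$. It is not square summable, as [6, 26] require. It is also much larger than the fluctuations of order $\sqrt{\beta_n}$ that should drive the escape.

To our knowledge, no general avoidance theorem is available for (1) with $\kappa_n\to0$. This paper answers the following question.

> *For which step sizes does two-time-scale SA avoid traps almost surely?*

### 1.1 Contributions

- **Theoretical contribution.** Theorem 4.1 proves avoidance in two settings. For general martingale noise and $\delta$-Hölder Jacobians, it requires $\alpha_n^{1+\delta}=O(\beta_n)$. For Lipschitz sampling noise and $C^1$ operators, it requires only $\alpha_n\log(1/\beta_n)\to0$. In both settings the noise needs only second moments, and the traps need not be isolated. Theorem 4.2 shows that the first condition is sharp among polynomial step sizes. Thus the direct two-time-scale analogue of the classical theorem is false, even for gradient descent-ascent on a cubic polynomial.

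- **Technical contribution.** Han, Li, Liang and Zhang [12] introduced an auxiliary sequence that cancels the leading effect of the fast error on the slow iterate. They used it to obtain functional central limit theorems at a stable root. We use it at an unstable root, as a change of coordinates for the difference of two runs. In these coordinates we construct a cone that expands at rate $\beta_n$, uniformly in $\kappa_n$ (Lemma 5.2). No invariant manifold is needed.

### 1.2 Related Work

**Avoidance of traps with one step size.** The classical results [24, 6] were extended by Benaïm [2], and were corrected and generalized by Raimond and Tarrès [26]. For stochastic gradient descent with bounded exciting noise, avoidance holds for every schedule $n^{-b}$ with $0<b\le1$ [21]. Barakat, Bianchi, Hachem and Schechtman [1] allow time-dependent operators whose limiting linearization is unstable. Qiu, Ma, Milzarek and Zhang [25] replace excitation of the noise by random initialization, and Muşat and Boumal [23] treat deterministic non-autonomous systems. These results concern an instability that acts on the scale of the single step size.

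**Two-time-scale methods for min-max problems.** Jin, Netrapalli and Jordan [17] showed that, up to degenerate cases, the stable points of gradient descent-ascent in the limit of infinite time-scale separation are the local minimax points. Stability and avoidance results with a fixed step-size ratio appear in [20, 10, 8]. The ratio needed to destabilize a non-minimax point depends on that point. A vanishing ratio removes this dependence, but falls outside the single-step-size theory.

**Decoupled convergence.** At a stable root, the two errors have orders $\sqrt{\alpha_n}$ and $\sqrt{\beta_n}$ under suitable local linearity [19, 22, 13, 12]. For $\beta_n\asymp1/n$, Sarkar and Aggarwal [27] showed that a remainder of order $1+\delta$ creates a bias that destroys this decoupling when $(1+\delta)a<1$. Our threshold is the same. The new phenomenon is that this bias can change which roots are possible limits.

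**Origins of the tools.** Besides the auxiliary sequence of [12], we use four known ideas. Two runs were compared near a saddle by Jin, Ge, Netrapalli, Kakade and Jordan [16]. Invariant cones are classical in hyperbolic dynamics. The two-stage escape followed by a zero-one law is Pemantle's [24]. Our counterexample uses a Poisson-equation corrector in the spirit of [3].

### 1.3 Notation and Organization

We write $w=(x,y)$, $V=(F,G)$, $\zeta=(\xi,\psi)$ and $\Gamma_n=\mathrm{diag}(\alpha_nI,\beta_nI)$, so that (1) becomes

$$w_{n+1}=w_n-\Gamma_n\big(V(w_n)+\zeta_n\big).$$

The iterates are adapted to a filtration $(\mathcal F_n)$, the noise $\zeta_n$ is $\mathcal F_{n+1}$-measurable, and $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$. The Euclidean and spectral norms are both denoted by $\|\cdot\|$. A vector $g\in\mathbb R^{d_x+d_y}$ has blocks $g^x$ and $g^y$.

Section 2 contains preliminaries and Section 3 the assumptions. Section 4 states the results, Section 5 gives the framework of the proof, and Section 6 concludes. The appendices contain the remaining proofs.

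## 2 Preliminaries

### 2.1 Traps and the Effective Noise

Let $w^\star$ be a root of $V$ near which $V$ is $C^1$. Set

$$
J=\nabla V(w^\star)=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad B_1=A_{11},\quad B_2=A_{21},\quad B_3=A_{22}-A_{21}A_{11}^{-1}A_{12}.
$$

The last matrix is defined when $B_1$ is invertible, and it is then the Jacobian of $G(H(\cdot),\cdot)$ at $y^\star$. In that case we also write $\breve g=g^y-B_2B_1^{-1}g^x$. The vector $\breve\zeta_n=\psi_n-B_2B_1^{-1}\xi_n$ is the effective slow noise of [12].

For a square matrix $B$, let $\Pi_B$ be the spectral projector associated with its eigenvalues of negative real part.

**Definition 2.1 (Traps).**

1. The root $w^\star$ is a *slow trap* if all eigenvalues of $B_1$ have positive real part and $\Pi_{B_3}\ne0$. We then put $\mathsf Pg=\Pi_{B_3}\breve g$.
2. The root $w^\star$ is a *fast trap* if $\Pi_{B_1}\neq0$. We then put $\mathsf Pg=\Pi_{B_1}g^x$.

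In either case $E^+$ denotes the range of $\mathsf P$.

### 2.2 Two Probabilistic Tools

**Proposition 2.1 (Coupling criterion).** *Let $\mathcal B$ be a measurable set of trajectories, and let $p>0$. Suppose that for all large $n$ and almost every history up to time $n$, two continuations of that history can be coupled so that the following holds. Each has the correct conditional law, and with probability at least $p$ one of them lies outside $\mathcal B$. Then $\mathbb P(\mathcal B)=0$.*

*Proof.* The union bound gives $\mathbb P(\mathcal B\mid\mathcal F_n)\le1-p/2$. By Lévy's zero-one law, the left side converges almost surely to $\mathbf 1_{\mathcal B}$. ∎

**Proposition 2.2 (Anti-concentration).** *Let $X_1,\dots,X_m$ be real martingale differences with $\mathbb E|X_k|\ge\sigma>0$ and $\mathbb EX_k^2\le\Lambda^2$. Let $b>0$, and let $b_k\in[b/2,b]$ be deterministic. Then $X=\sum_k b_kX_k$ satisfies $\mathbb P(X\ge cb\sqrt m)\ge c$ for a constant $c=c(\sigma,\Lambda)>0$.*

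*Proof.* Burkholder's inequality [7] states that $\|X\|_{L^{3/2}}\ge c_0\|(\sum_k b_k^2X_k^2)^{1/2}\|_{L^{3/2}}$ for an absolute constant $c_0>0$. The right side is at least $c_0m^{-1/2}\sum_kb_k\mathbb E|X_k|\ge c_0\sigma b\sqrt m/2$. Also $\|X\|_{L^2}\le\Lambda b\sqrt m$.

The inequality $\mathbb E|X|^{3/2}\le(\mathbb E|X|)^{1/2}\|X\|_{L^2}$ now gives $\mathbb EX^+=\frac12\mathbb E|X|\ge cb\sqrt m$. Apply the Paley–Zygmund inequality to $X^+$ and decrease $c$. ∎

## 3 Assumptions

**Assumption 3.1 (Step sizes).** The sequences $\alpha_n,\beta_n>0$ are nonincreasing, $\alpha_n\to0$, and $\kappa_n\to0$. Moreover, $\alpha_n/\alpha_{n+1}=1+O(\beta_n)$ and $\beta_n/\beta_{n+1}=1+O(\beta_n)$.

It follows that $\kappa_{n+1}/\kappa_n=1+O(\beta_n)$. It also follows that $1/\beta_{n+1}-1/\beta_n=O(1)$, so $\sum_n\beta_n=\infty$. The assumption holds for

$$\alpha_n=\alpha_0(n+1)^{-a},\qquad\beta_n=\beta_0(n+1)^{-b},\qquad 0<a<b\le1. \tag{2}$$

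The next two assumptions are alternatives. Each concerns one trap $w^\star$ and some neighborhood $U_0$ of it.

**Assumption 3.2 (Martingale noise).** There are $\delta\in(0,1]$ and $\Lambda,\sigma>0$ such that:

1. $\nabla V$ is $\delta$-Hölder on $U_0$.
2. On the event $\{w_n\in U_0\}$,
$$\mathbb E_n\zeta_n=0,\qquad\mathbb E_n\|\zeta_n\|^2\le\Lambda^2,\qquad\mathbb E_n|\langle v,\mathsf P\zeta_n\rangle|\ge\sigma\|v\|\quad\text{for all }v\in E^+.$$
3. If $w^\star$ is a slow trap, then $\alpha_n^{1+\delta}=O(\beta_n)$.

Since $\mathsf P$ maps onto $E^+$, the lower bound in item 2 follows from Pemantle's excitation condition, namely that $\mathbb E_n\langle v,\zeta_n\rangle^+\ge c>0$ for all unit vectors $v$.

**Assumption 3.3 (Lipschitz sampling noise).**

1. $V$ is $C^1$ on $U_0$.
2. We have $\zeta_n=\zeta(w_n,\omega_n)$ for a measurable map $\zeta$, where the $\omega_n$ are i.i.d. and independent of $w_0$. For all $w,w'\in U_0$,
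$$\mathbb E\zeta(w,\omega)=0,\qquad\mathbb E\|\zeta(w,\omega)-\zeta(w',\omega)\|^2\le L^2\|w-w'\|^2.$$
Moreover, $\mathbb E\|\zeta(w^\star,\omega)\|^2<\infty$ and $\mathbb P(\mathsf P\zeta(w^\star,\omega)\ne0)>0$.
3. If $w^\star$ is a slow trap, then $\alpha_n\log(1/\beta_n)\to0$.

This setting includes minibatch sampling from a finite sum of $C^1$ operators. Excitation is then required only at the trap itself, and only in some unstable direction.

## 4 Main Results

### 4.1 Avoidance of Traps

**Theorem 4.1 (Avoidance).** *Suppose that Assumption 3.1 holds. Let $w^\star$ be a trap satisfying Assumption 3.2 or Assumption 3.3. Then $w^\star$ has a neighborhood $U$ such that*

$$\mathbb P(w_n\in U\text{ for all large }n)=0.$$

*Consequently, almost surely, $w_n$ does not converge to any trap that satisfies one of these assumptions.*

The theorem holds for every initial point, and the iterates are not assumed to be bounded. Its main content is the case of slow traps. Fast traps are unstable on the scale $\alpha_n$, and are included so that the applications are complete.

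### 4.2 Sharpness of the Step-Size Condition

Fix $\delta\in(0,1]$. For $x\in\mathbb R^2$ and $y\in\mathbb R$, let

$$F(x,y)=\big((1-2y)x_1,\ (1+2y)x_2\big),\qquad G(x,y)=-y+|x_1|^{1+\delta}-|x_2|^{1+\delta}. \tag{3}$$

The Jacobian is $\delta$-Hölder near the origin and equals $\mathrm{diag}(1,1,-1)$ there. So the origin is a slow trap.

Let the variables $\omega_{n,i}$ be i.i.d., equal to $0$ with probability $1/2$ and to each of $\pm\sqrt2$ with probability $1/4$. For $\theta>0$, put $h(y)=\mathrm{sign}(y)\min\{|y|^\theta,1/2\}$ and

$$\xi_n=\big(\sqrt{1+h(y_n)}\,\omega_{n,1},\ \sqrt{1-h(y_n)}\,\omega_{n,2}\big),\qquad\psi_n=\omega_{n,3}. \tag{4}$$

This noise is bounded. Its conditional covariance is a continuous function of the iterate and lies between $I/2$ and $3I/2$. In particular, it satisfies Pemantle's excitation condition.

**Theorem 4.2 (Convergence to a trap).** *Use the step sizes (2) with $b>(1+\delta)a$. For all sufficiently small $\theta>0$, the recursion defined by (3) and (4) has the following properties.*

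1. *There are neighborhoods $U_N$ of the origin such that $\inf_{w\in U_N}\mathbb P(w_n\to0\mid w_N=w)\to1$ as $N\to\infty$.*
2. *For every $w_0$ in some neighborhood of the origin, $\mathbb P(w_n\to0)>0$.*

The two theorems together settle the polynomial case.

**Corollary 4.1 (The threshold).** *For the step sizes (2), items 1 and 2 of Assumption 3.2 guarantee avoidance of slow traps if and only if $b\le(1+\delta)a$. Items 1 and 2 of Assumption 3.3 guarantee it for all $0<a<b\le1$.*

**Remark 4.1 (Origin of the threshold).** The auxiliary sequence removes the linear effect of the fast error. What remains is a bias of order $\alpha_n^{(1+\delta)/2}$, which competes with slow fluctuations of order $\beta_n^{1/2}$. When the bias is larger, a covariance that varies sharply with $y$ can turn it into a restoring force. With Lipschitz sampling noise, the biases of two nearby runs nearly cancel.

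**Remark 4.2 (Square-summable step sizes).** Suppose that $\nabla V$ is locally Lipschitz, so that the threshold is $b\le2a$. It then covers the whole range $1/2<a<b\le1$, as well as the boundary case $(a,b)=(1/2,1)$.

### 4.3 Examples

**Example 4.1 (Stochastic gradient descent-ascent).** For the problem $\min_y\max_xf(x,y)$, take $F=-\nabla_xf$ and $G=\nabla_yf$. Then

$$B_1=-\nabla^2_{xx}f,\qquad B_3=\nabla^2_{yy}f-\nabla^2_{yx}f\,(\nabla^2_{xx}f)^{-1}\nabla^2_{xy}f.$$

Suppose that the hypotheses of Theorem 4.1 hold at every trap. Then, almost surely, a stationary point that is the limit of the iterates satisfies $B_1\succeq0$, and also $B_3\succeq0$ if $B_1\succ0$. These are the second-order necessary conditions for a local minimax point. When $B_1$ and $B_3$ are nonsingular, the limit is a strict local minimax point [17]. One schedule achieves this for all traps at once.

Convergence itself follows from standard results in the following setting:

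- $f$ is $C^3$, has a Lipschitz gradient, and is uniformly strongly concave in $x$.
- The critical points of $\Phi=\max_xf(x,\cdot)$ are nondegenerate.
- The noise is a martingale difference sequence with bounded conditional second moments, and satisfies Pemantle's condition.
- The step sizes are (2) with $a>1/2$, and the iterates are almost surely bounded.

The tracking lemma [5, Chapter 6] gives $x_n-H(y_n)\to0$. So $y_n$ is a Robbins–Monro scheme for $\nabla\Phi$ with vanishing bias. A bounded scheme of this kind converges to a critical point when the critical points are isolated [2, Sections 4 and 6]. By Theorem 4.1, the limit is almost surely a strict local minimax point.

In the opposite direction, (3) with $\delta=1$ is gradient descent-ascent for

$$f(x,y)=-\tfrac12\|x\|^2-\tfrac12y^2+y(x_1^2-x_2^2).$$

Here $\Phi(y)=-y^2/2$ for $|y|<1/2$. When $b>2a$, the minimizing player therefore converges with positive probability to a strict local *maximum* of $\Phi$.

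**Example 4.2 (Single-loop bilevel optimization).** Let $\Phi(y)=f(\vartheta^\star(y),y)$, where $\vartheta^\star(y)$ minimizes a strongly convex function $g(\cdot,y)$, with $f\in C^2$ and $g\in C^3$. The directions of [9] correspond to $x=(\vartheta,v)$ and

$$F=\big(\nabla_\vartheta g,\ \nabla^2_{\vartheta\vartheta}g\,v+\nabla_\vartheta f\big),\qquad G=\nabla_yf+\nabla^2_{y\vartheta}g\,v.$$

The matrix $B_1$ is block triangular with positive definite diagonal blocks. Since $G(H(y),y)=\nabla\Phi(y)$, we have $B_3=\nabla^2\Phi$. Every strict saddle of $\Phi$ thus gives a slow trap. Under either noise assumption it is avoided, without inner loops or added perturbations.

**Example 4.3 (Momentum).** For normalized heavy ball [11], $F=x-\nabla f(y)$, $G=x$ and $\psi_n=0$. Here $B_3=\nabla^2f$ and $\breve\zeta_n=-\xi_n$. Theorem 4.1 gives saddle avoidance with a vanishing step-size ratio, although the slow update has no noise of its own.

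## 5 Framework of Proof

The proof of Theorem 4.1 has four steps. We pass to a globally defined model, construct an expanding cone for the difference of two runs, show that the noise separates the runs, and then return to the original recursion.

### 5.1 A Global Model

Fix a matrix $J$ with the spectral properties of a slow trap, and constants $\Lambda,\sigma>0$. An *$\varepsilon$-model* is a recursion

$$w_{k+1}=w_k-\Gamma_k\big(V_k(w_k)+\zeta_k\big),\qquad k\ge k_0,$$

whose step sizes satisfy Assumption 3.1. The $V_k$ are deterministic $C^1$ maps with $\sup_{k,w}\|\nabla V_k(w)-J\|\le\varepsilon$. The noise satisfies $\mathbb E_k\zeta_k=0$ and $\mathbb E_k\|\zeta_k\|^2\le\Lambda^2$. The model must be of one of two types.

- **Type M.** The maps $\nabla V_k$ are $\delta$-Hölder uniformly in $k$, and $\alpha_k^{1+\delta}=O(\beta_k)$. Also $\mathbb E_k|\langle v,\mathsf P\zeta_k\rangle|\ge\sigma\|v\|$ for all $v\in E^+$.
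- **Type L.** We have $\zeta_k=\zeta_k(w_k,\omega_k)$ with i.i.d. $\omega_k$ independent of $w_{k_0}$, and $\alpha_k\log(1/\beta_k)\to0$. For all $k$ and $w$, the vector $\zeta_k(w,\omega)$ is centered, has second moment at most $\Lambda^2$, and satisfies $\mathbb E\|\mathsf P\zeta_k(w,\omega)\|\ge\sigma$. It is Lipschitz in $w$ in mean square, uniformly in $k$.

**Proposition 5.1.** *There is $\varepsilon>0$, depending only on $(J,\Lambda,\sigma)$, such that every $\varepsilon$-model is almost surely unbounded.*

**Conventions.** Positive constants $C$ and $c$ depend only on $(J,\Lambda,\sigma)$. Constants $C'$ may also depend on the model and on the parameters $\gamma,\varepsilon,R$ used below. They never depend on the time, the history, or the block length $\tau$. We choose $\gamma$, then $\varepsilon$, then $\tau$, and finally take the time index large.

We may make invertible linear changes of $x$ and of $y$, since these alter $\varepsilon,\Lambda,\sigma$ only by factors depending on $J$. Use real Jordan forms with small off-diagonal entries. Then the $B_3$-invariant splitting $\mathbb R^{d_y}=E^+\oplus E^-$, where $E^-=\ker\Pi_{B_3}$, is orthogonal. Moreover, for some $0<4\mu\le\lambda\le1$,

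$$
\langle u,B_1u\rangle\ge2\mu\|u\|^2,\qquad
\langle z,B_3z\rangle\le-2\lambda\|z\|^2\ \text{ on }E^+,\qquad
\langle z,B_3z\rangle\ge-\tfrac\lambda4\|z\|^2\ \text{ on }E^-. \tag{5}
$$

We write $z=z^++z^-$ for this splitting.

### 5.2 The Auxiliary Coordinates and an Expanding Cone

For a displacement $d$, define

$$u(d)=d^x+B_1^{-1}A_{12}d^y,\qquad z_k(d)=d^y-\kappa_kB_2B_1^{-1}u(d).$$

The first coordinate is the linearized tracking error. The second is the auxiliary sequence of [12] without its rescaling. Put $|d|_k=(\|u(d)\|^2+\|z_k(d)\|^2)^{1/2}$. This norm is equivalent to $\|d\|$, uniformly over all $k$ with $\kappa_k\le1$.

**Lemma 5.1 (One-step recursion).** *Let $\varepsilon\le1$, $\|J'-J\|\le\varepsilon$ and $d'=d-\Gamma_k(J'd+g)$. Write $(u,z)=(u(d),z_k(d))$ and $(u',z')=(u(d'),z_{k+1}(d'))$. For large $k$,*

$$u'=u-\alpha_k(B_1u+g^x+r^u),\qquad z'=z-\beta_k(B_3z+\breve g+r^z),$$

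*where $\|r^u\|+\|r^z\|\le C\varepsilon(|d|_k+\|g\|)$.*

The term $B_2u$ has disappeared from the slow equation. For $\gamma\in(0,1]$, define a norm and a cone function by

$$N_k(d)=\|z_k(d)\|+\kappa_k|d|_k,\qquad S_k(d)=\|z_k(d)^+\|-\gamma N_k(d).$$

Then $|S_k(d+e)-S_k(d)|\le2N_k(e)$. Taking $d=0$ in Lemma 5.1 gives

$$
|\Gamma_kg|_{k+1}\le C\alpha_k\|g\|,\qquad
\|z_{k+1}(\Gamma_kg)-\beta_k\breve g\|\le C\varepsilon\beta_k\|g\|,\qquad
N_{k+1}(\Gamma_kg)\le C\beta_k\|g\|. \tag{6}
$$

**Lemma 5.2 (Expanding cone).** *There is $c>0$ such that the following holds when $\gamma\le c$ and $\varepsilon\le c\gamma$. For large $k$, every $d$, and every $J'$ with $\|J'-J\|\le\varepsilon$, the vector $d'=(I-\Gamma_kJ')d$ satisfies*

$$S_{k+1}(d')\ge(1+\lambda\beta_k)S_k(d)+\tfrac12\gamma\mu\beta_k|d|_k, \tag{7}$$

$$N_{k+1}(d')+\mu\beta_k|d|_k\le(1+C\beta_k)N_k(d). \tag{8}$$

The weight $\kappa_k$ in $N_k$ converts fast contraction at rate $\alpha_k$ into a gain at rate $\beta_k$. This gain absorbs the remaining coupling between the two coordinates.

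### 5.3 Separation of Two Runs

Fix a small $\tau>0$. Given $n$, let $m(n)$ be the least $m$ with $\sum_{k=n}^{m-1}\beta_k\ge\tau$. We call $[n,m(n)]$ a *block*.

**Lemma 5.3 (Fluctuation over a block).** *Consider a model of type M, with $\varepsilon$ sufficiently small. Let $\tau$ be sufficiently small, let $n$ be large, and put $m=m(n)$. Let $\bar w_k$ be the noise-free recursion started from $\bar w_n=w_n$, and put*

$$e=w_m-\bar w_m,\qquad M=-\sum_{k=n}^{m-1}\beta_k\breve\zeta_k.$$

*Then*

$$\mathbb E_n\big[\|z_m(e)-M\|+\kappa_m|e|_m\big]\le C\varepsilon\sqrt{\tau\beta_n}.$$

This is the only step that uses the condition $\alpha_k^{1+\delta}=O(\beta_k)$.

In the next two lemmas, $\varepsilon$ is sufficiently small in terms of $(J,\Lambda,\sigma)$.

**Lemma 5.4 (Separation under martingale noise).** *In a model of type M, there is $p>0$ with the following property. For all large $n$, two conditionally independent continuations of a history up to time $n$ have an unbounded difference with probability at least $p$.*

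**Lemma 5.5 (Separation under Lipschitz noise).** *In a model of type L, there is $p>0$ with the following property. Fix $R>0$ and let $n$ be large. Continue a history twice, using independent samples at step $n$ and identical samples afterwards. With probability at least $p$, the distance between the two runs exceeds $2R$ at some time.*

### 5.4 Integration of the Steps

*Proof of Proposition 5.1.* For type M, apply Proposition 2.1 and Lemma 5.4 to the set of bounded trajectories. For type L, apply Proposition 2.1 and Lemma 5.5 to the set $\{\sup_k\|w_k\|\le R\}$, and let $R\to\infty$. ∎

*Proof of Theorem 4.1.* Translate so that $w^\star=0$. Let $\chi$ be a smooth function that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For small $r>0$, set

$$\widetilde V(w)=Jw+\chi(w/r)\big(V(w)-Jw\big).$$

Then $\sup_w\|\nabla\widetilde V(w)-J\|\to0$ as $r\to0$. Under Assumption 3.2, $\nabla\widetilde V$ is globally $\delta$-Hölder.

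Let $U$ be the open ball of radius $r$. Fix $n$, and let $T$ be the first $k\ge n$ with $w_k\notin U$. Start a modified recursion at $\widetilde w_n=w_n$, with operator $\widetilde V$ and the following noise.

- Under Assumption 3.2, use $\zeta_k$ for $k<T$ and independent standard Gaussian vectors for $k\ge T$.
- Under Assumption 3.3, use $\zeta(\pi(\widetilde w_k),\omega_k)$, where $\pi$ is the projection onto $\overline U$.

In both cases the moment and excitation bounds hold at all times, with constants $\Lambda,\sigma$ that do not depend on small $r$. In the second case this follows from the mean-square continuity of $\zeta$. On $\{T=\infty\}$, the modified run equals the original one and is bounded.

*Slow traps.* For small $r$, the modified recursion is an $\varepsilon$-model with $\varepsilon$ as in Proposition 5.1. Hence $\mathbb P(T=\infty)=0$.

*Fast traps.* Regard all of $\widetilde w$ as a slow variable, with step size $\alpha_k$, operator $(\widetilde F,\kappa_k\widetilde G)$ and noise $(\widetilde\xi_k,\kappa_k\widetilde\psi_k)$. Adjoin a decoupled scalar fast variable $x^0\equiv0$, with operator $x^0$, no noise, and step size $\alpha_k^{1/(1+\delta)}$. Under Assumption 3.3, take $\delta=1$. These step sizes satisfy all the requirements of a model.

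For small $r$ and large $n$, the Jacobian is uniformly as close as we wish to

$$\mathrm{diag}(1,\widehat B),\qquad\widehat B=\begin{pmatrix}A_{11}&A_{12}\\0&0\end{pmatrix}.$$

This matrix has the spectral properties of a slow trap. The range of $\Pi_{\widehat B}$ is $E^+\times\{0\}$, and

$$\Pi_{\widehat B}(\xi,\kappa_k\psi)=(\Pi_{B_1}\xi,0)+O(\kappa_k\|\psi\|).$$

So the excitation bound holds with $\sigma/2$ for large $n$. Proposition 5.1 again gives $\mathbb P(T=\infty)=0$.

Taking the union over large $n$ proves the first assertion. For the second, cover the set of traps in question by countably many of the open sets $U$, which is possible by Lindelöf's theorem. ∎

## 6 Concluding Remarks

Under general martingale noise and polynomial step sizes, two-time-scale SA is guaranteed to avoid traps exactly when $b\le(1+\delta)a$. This is also the threshold that governs decoupled convergence at stable roots. Lipschitz sampling noise removes the restriction.

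Three cases are not treated here. The first is Markovian noise, which is needed for actor-critic methods run along a single trajectory. The second is the exact threshold for sampling noise that is only Hölder in the iterate. The third concerns roots where $B_1$ has eigenvalues on the imaginary axis and none with negative real part, as in degenerate min-max problems [8].

## Appendix A Proofs for Section 5

### A.1 Proof of Lemma 5.1

Put $K=B_1^{-1}A_{12}$, $Q=B_2B_1^{-1}$ and $f=(J'-J)d+g$. We have $(Jd)^x=B_1u$ and $(Jd)^y=B_2u+B_3d^y$. With $q=B_2u+B_3d^y+f^y$, this gives

$$d'^y=d^y-\beta_kq,\qquad u'=u-\alpha_k(B_1u+f^x)-\beta_kKq.$$

Since $\kappa_k\alpha_kQB_1=\beta_kB_2$, the terms in $B_2u$ cancel in $z'=d'^y-\kappa_{k+1}Qu'$. We obtain

$$z'=z-\beta_k(B_3d^y+\breve f)+\beta_k\kappa_kQKq+(\kappa_k-\kappa_{k+1})Qu'.$$

Now use $d^y=z+\kappa_kQu$, $\|f-g\|\le C\varepsilon|d|_k$ and $|\kappa_k-\kappa_{k+1}|\le C'\beta_k\kappa_k$. They give

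$$\|r^u\|+\|r^z\|\le C\varepsilon|d|_k+C'\kappa_k(|d|_k+\|g\|).$$

Finally, $C'\kappa_k\le\varepsilon$ for large $k$. ∎

### A.2 Proof of Lemma 5.2

Assume $d\neq0$. Drop the index $k$, and let a prime denote a quantity at time $k+1$. Take $k$ so large that $\alpha,\kappa\le\varepsilon$ and $|\kappa'-\kappa|\le\varepsilon\beta$. We repeatedly use $\sqrt{A^2+t}\le A+t/(2A)$.

Lemma 5.1 with $g=0$, together with (5), gives

$$\|z'^+\|\ge(1+2\lambda\beta)\|z^+\|-C\varepsilon\beta|d|. \tag{9}$$

Since $-\langle z,B_3z\rangle\le C\|z^+\|^2+\frac\lambda4\|z\|^2$, it also gives

$$\|z'\|\le(1+\tfrac\lambda4\beta)\|z\|+C\beta\|z^+\|+C\varepsilon\beta|d|.$$

Next, $|d'|^2\le|d|^2-4\mu\alpha\|u\|^2+C\varepsilon\alpha|d|^2$. Moreover, $\|u\|^2/|d|=|d|-\|z\|^2/|d|\ge|d|-\|z\|$. Taking a square root and multiplying by $\kappa'$ yields

$$\kappa'|d'|\le\kappa|d|-2\mu\beta|d|+2\mu\beta\|z\|+C\varepsilon\beta|d|.$$

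Add the last two displays, and use $\mu\le\lambda/4$. For small $\varepsilon$ we get, with a constant $C_1$,

$$N'\le(1+\lambda\beta)N+C_1\beta\|z^+\|-\mu\beta|d|. \tag{10}$$

This implies (8). Subtracting $\gamma$ times (10) from (9) gives

$$S'\ge(1+\lambda\beta)S+(\lambda-\gamma C_1)\beta\|z^+\|+(\gamma\mu-C\varepsilon)\beta|d|.$$

This implies (7) when $\gamma\le\lambda/C_1$ and $C\varepsilon\le\gamma\mu/2$. ∎

### A.3 Proof of Lemma 5.3

Take $\tau\le\varepsilon$ small and $n$ large. By Assumption 3.1, $\sum_{k=n}^{m-1}\beta_k\le2\tau$, and

$$\alpha_n/2\le\alpha_k\le\alpha_n,\qquad\beta_n/2\le\beta_k\le\beta_n\qquad(n\le k\le m). \tag{11}$$

Put $e_k=w_k-\bar w_k$.

**Step 1: A second-moment bound.** By the integral mean value formula,

$$e_{k+1}=(I-\Gamma_kJ_k')e_k-\Gamma_k\zeta_k,$$

where $J'_k$ is $\mathcal F_k$-measurable and $\|J_k'-J\|\le\varepsilon$. Let $(u,z)$ be the coordinates of $e_k$. By Lemma 5.1 and (5), the $u$-coordinate of the first term has norm at most $(1-\mu\alpha_k)\|u\|+\mu\alpha_k\|z\|$. Its $z$-coordinate has norm at most $\|z\|+C\beta_k|e_k|_k$.

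Let $\mathsf U_k=\mathbb E_n\|u(e_k)\|^2$ and $\mathsf Z_k=\max_{n\le j\le k}\mathbb E_n\|z_j(e_j)\|^2$. Convexity, the centering of $\zeta_k$, and (6) give

$$
\mathsf U_{k+1}\le(1-\mu\alpha_k)\mathsf U_k+\mu\alpha_k\mathsf Z_k+C\alpha_k^2,\qquad
\mathsf Z_{k+1}\le\mathsf Z_k+C\beta_k(\mathsf U_k+\mathsf Z_k+\beta_k).
$$

The first inequality implies $\mathsf U_k\le\mathsf Z_k+C\alpha_n$ by induction. Gronwall's inequality applied to the second then yields

$$\mathbb E_n|e_k|_k^2\le C\alpha_n\qquad(n\le k\le m). \tag{12}$$

**Step 2: Linearization along the noise-free run.** Let $J_k=\nabla V_k(\bar w_k)$, which is $\mathcal F_n$-measurable. Then

$$e_m=-\sum_{k=n}^{m-1}\Phi_k(\zeta_k+R_k),\qquad\Phi_k=(I-\Gamma_{m-1}J_{m-1})\cdots(I-\Gamma_{k+1}J_{k+1})\Gamma_k,$$

where $\|R_k\|\le C'\|e_k\|^{1+\delta}$.

Fix $g$. Put $d_{k+1}=\Gamma_kg$ and $d_{j+1}=(I-\Gamma_jJ_j)d_j$, so that $d_m=\Phi_kg$. By (6) and (8), $N_j(d_j)\le C\beta_k\|g\|$ throughout the block. Summing (8) then gives $\sum_j\beta_j|d_j|_j\le C\beta_k\|g\|$. Lemma 5.1 therefore implies

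$$\|z_m(d_m)-z_{k+1}(d_{k+1})\|\le C\sum_j\beta_j\big(\|z_j(d_j)\|+\varepsilon|d_j|_j\big)\le C(\tau+\varepsilon)\beta_k\|g\|.$$

Together with (6), this shows that

$$\|z_m(\Phi_kg)-\beta_k\breve g\|\le C\varepsilon\beta_k\|g\|. \tag{13}$$

**Step 3: The error terms.** We have

$$z_m(e_m)-M=-\sum_k\big(z_m(\Phi_k\zeta_k)-\beta_k\breve\zeta_k\big)-\sum_kz_m(\Phi_kR_k).$$

Since $\Phi_k$ is $\mathcal F_n$-measurable, the first sum consists of martingale differences. By (13), its conditional $L^2$ norm is at most $C\varepsilon\sqrt{\tau\beta_n}$.

By (12) and (13), the conditional $L^1$ norm of the second sum is at most $C'\tau\alpha_n^{(1+\delta)/2}\le C'\tau\sqrt{\beta_n}$. This is at most $\varepsilon\sqrt{\tau\beta_n}$ for small $\tau$.

Finally, (11) and (12) give $\kappa_m\mathbb E_n|e_m|_m\le C\sqrt{\kappa_n\beta_n}$. This is at most $\varepsilon\sqrt{\tau\beta_n}$ for large $n$. ∎

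### A.4 Proof of Lemma 5.4

The hypotheses remain valid for the filtration generated by $w_{k_0}$ and the noise. Choose regular conditional laws for $\zeta_k$ given the history, and modify them on null sets so that the hypotheses hold for every history.

Use these laws to continue the given history twice, independently, and mark the second run with a prime. From now on, conditional expectations refer to the joint history. Put $D_k=w_k-w'_k$, so that $D_n=0$.

Let $n_0=n$ and $n_{j+1}=m(n_j)$. Write $\mathsf S_j=S_{n_j}(D_{n_j})$ and $s_j=\sqrt{\tau\beta_{n_j}}$. The sequence $s_j$ is nonincreasing.

**Step 1: One block.** Suppose that $\mathsf S_j\ge0$, and put $m=n_{j+1}$. Let $\bar D$ be the difference at time $m$ of the noise-free runs started from $w_{n_j}$ and $w'_{n_j}$. The mean value formula and (7) give

$$S_m(\bar D)\ge\rho\,\mathsf S_j,\qquad\rho:=1+\lambda\tau.$$

Choose a unit vector $v\in E^+$ with $\langle v,z_m(\bar D)\rangle=\|z_m(\bar D)^+\|$. It can be chosen as a measurable function of the joint history at time $n_j$.

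Let $(e,M)$ and $(e',M')$ be the quantities of Lemma 5.3 for the two runs on this block. Then $D_m=\bar D+e-e'$. We bound $\|z_m(D_m)^+\|$ from below by $\langle v,z_m(D_m)\rangle$, and apply the triangle inequality to $N_m$. This gives

$$\mathsf S_{j+1}\ge\rho\,\mathsf S_j+X_j-\Theta_j,\qquad X_j=\langle v,M-M'\rangle. \tag{14}$$

Here $\Theta_j$ is $\gamma\|M-M'\|$ plus twice the sum of the two error terms bounded in Lemma 5.3. Hence

$$\mathbb E_{n_j}\Theta_j\le C(\gamma+\varepsilon)s_j,\qquad\mathbb E_{n_j}|X_j|\le Cs_j. \tag{15}$$

Conditional independence and Jensen's inequality give

$$\mathbb E_k|\langle v,\breve\zeta_k-\breve\zeta_k'\rangle|\ge\mathbb E_k|\langle v,\breve\zeta_k\rangle|\ge\sigma.$$

The block has at least $\tau/\beta_{n_j}$ steps. By Proposition 2.2 and (11), $X_j\ge c_1s_j$ with conditional probability at least $c_1$, where $c_1$ depends only on $(J,\Lambda,\sigma)$.

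Choose $\gamma$, and then $\varepsilon$, so that Lemma 5.2 applies and $C(\gamma+\varepsilon)\le c_1^2/4$ in (15). By Markov's inequality, $\Theta_j>c_1s_j/2$ has conditional probability at most $c_1/2$. Therefore

$$\mathsf S_{j+1}\ge\mathsf S_j+c_1s_j/2\quad\text{with conditional probability at least }c_1/2. \tag{16}$$

**Step 2: Entering the cone.** Fix an integer $\ell\geq1$, and apply (16) on the first $\ell$ blocks. With probability at least $(c_1/2)^\ell$, we have $\mathsf S_\ell\ge\ell c_1s_\ell/2$.

**Step 3: Escaping.** Let $\Delta=\sum_{i\ge0}\rho^{-i-1}(|X_{\ell+i}|+\Theta_{\ell+i})$. The variables $X_j,\Theta_j$ are defined, and (15) holds, whatever the sign of $\mathsf S_j$. Hence $\mathbb E_{n_\ell}\Delta\le Cs_\ell/(\lambda\tau)$.

Choose $\ell\ge8C/(c_1\lambda\tau)$, independently of $n$. Then $\Delta\le\ell c_1s_\ell/4$ with conditional probability at least $1/2$. On the intersection of this event with the event of Step 2, induction using (14) gives

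$$\mathsf S_{\ell+i}\ge\rho^i(\mathsf S_\ell-\Delta)\ge\rho^i\ell c_1s_\ell/4\longrightarrow\infty.$$

Since $S_k(d)\le C\|d\|$, the difference is unbounded. The lemma holds with $p=\frac12(c_1/2)^\ell$. ∎

### A.5 Proof of Lemma 5.5

Let $D_k$ be the difference of the two runs. Abbreviate $S_k=S_k(D_k)$, $N_k=N_k(D_k)$ and $z_k=z_k(D_k)$.

**Step 1: The first step enters the cone.** We have $D_{n+1}=-\Gamma_ng$, where $g$ is the difference of two independent noise samples. Thus $\mathbb E_n\|\mathsf Pg\|\ge\sigma$ and $\mathbb E_n\|g\|^2\le2\Lambda^2$.

The variable $\|\mathsf Pg\|-\frac{\sigma}{4\Lambda}\|g\|$ has mean at least $\sigma/2$ and second moment at most $C$. By the Cauchy–Schwarz inequality, it exceeds $\sigma/4$ with probability at least some $c_2>0$. By (6),

$$\|z_{n+1}^+\|-2\gamma N_{n+1}\ge\beta_n\big(\|\mathsf Pg\|-C(\gamma+\varepsilon)\|g\|\big).$$

For small $\gamma$ and $\varepsilon$, it follows that with probability at least $c_2$,

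$$S_{n+1}\ge\gamma N_{n+1},\qquad N_{n+1}\ge\sigma\beta_n/4. \tag{17}$$

We condition on a history up to time $n+1$ that satisfies (17).

**Step 2: Drift and variance.** For $k>n$, put $a_k=\beta_k|D_k|_k$. We have

$$D_{k+1}=\bar D-\Gamma_kg_k,\qquad\bar D=(I-\Gamma_kJ_k')D_k,$$

where $J'_k$ is $\mathcal F_k$-measurable and within $\varepsilon$ of $J$. Since the samples are shared, $\mathbb E_kg_k=0$ and $\mathbb E_k\|g_k\|^2\le C'|D_k|_k^2$. By (6) and (8),

$$\mathrm{Var}_k(S_{k+1})+\mathrm{Var}_k(N_{k+1})\le C'a_k^2,\qquad\mathbb E_kN_{k+1}\le N_k+C'a_k. \tag{18}$$

Suppose that $S_k>0$. Then $\|z_k\|\ge\gamma\kappa_k|D_k|_k=\gamma a_k/\alpha_k$. Let $\bar z=z_{k+1}(\bar D)$. Lemma 5.1 gives $\|\bar z-z_k\|\le Ca_k$. So, for large $k$, we have $\|\bar z\|\ge\gamma a_k/(2\alpha_k)$ and $|\bar D|_{k+1}\ge|D_k|_k/2$. Jensen's inequality and (6) now yield

$$\mathbb E_k\|z_{k+1}\|\le(\|\bar z\|^2+C'a_k^2)^{1/2}\le\|\bar z\|+C'\alpha_ka_k,$$

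$$\kappa_{k+1}\mathbb E_k|D_{k+1}|_{k+1}\le\kappa_{k+1}\big(|\bar D|_{k+1}^2+C'\alpha_k^2|D_k|_k^2\big)^{1/2}\le\kappa_{k+1}|\bar D|_{k+1}+C'\alpha_ka_k.$$

Also $\mathbb E_k\|z_{k+1}^+\|\ge\|\bar z^+\|$. Combining these bounds with (7), and putting $\eta=\gamma\mu/8$, we obtain for large $k$

$$\mathbb E_kS_{k+1}\ge S_k+2\eta a_k\qquad\text{whenever }S_k>0. \tag{19}$$

**Step 3: Escaping.** Define

$$W_k=N_{n+1}+\sum_{j=n+1}^{k-1}a_j,\qquad X_k=\sum_{j=n+1}^{k-1}(S_{j+1}-\mathbb E_jS_{j+1}),\qquad Y_k=\sum_{j=n+1}^{k-1}(N_{j+1}-\mathbb E_jN_{j+1}).$$

Let $T$ be the first $k>n$ at which $\|D_k\|>2R$ or $\max\{|X_k|,|Y_k|\}>\eta W_k$. Induction using (17)–(19) shows that

$$S_k\ge\eta W_k>0,\qquad N_k\le C'W_k\qquad(n<k<T).$$

These bounds have three consequences for $n<k<T$.

- We have $\eta W_k\le S_k\le CR$, so $W_k\le C'$ and $W_{k+1}\le C'$.
- We have $a_k\ge\beta_kS_k\ge\eta\beta_kN_{n+1}$. Since $\sum_k\beta_k=\infty$ and $W_k$ is bounded before $T$, this forces $T<\infty$.
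- We have $a_k\le\alpha_kN_k\le C'\alpha_nW_{k+1}$.

Using $W_{n+1}\ge\sigma\beta_n/4$, we conclude that

$$\sum_{k=n+1}^{T-1}\frac{a_k^2}{W_{k+1}^2}\le C'\alpha_n\sum_{k=n+1}^{T-1}\frac{W_{k+1}-W_k}{W_{k+1}}\le C'\alpha_n\log\frac{C'}{\beta_n}. \tag{20}$$

The variable $W_{k+1}$ is $\mathcal F_k$-measurable. Hence $\widetilde X_k=\sum_{j=n+1}^{k-1}(X_{j+1}-X_j)/W_{j+1}$ is a martingale. Since $W_k$ is nondecreasing, summation by parts gives $|X_k|/W_k\le2\max_{j\le k}|\widetilde X_j|$. The same argument applies to $Y$.

By Doob's inequality, (18) and (20), the probability that $\max\{|X_T|,|Y_T|\}>\eta W_T$ is at most $C'\alpha_n\log(C'/\beta_n)$. This tends to zero. So, for large $n$, we have $\|D_T\|>2R$ with conditional probability at least $1/2$. The lemma holds with $p=c_2/2$. ∎

## Appendix B Proof of Theorem 4.2

In this appendix, constants may depend on $\delta$, the step sizes and the exponents chosen below.

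### B.1 A Barrier Estimate

**Lemma B.1.** *Let $T\ge N$ be a stopping time, and let $(Y_k)$ be real and adapted, with $|Y_N|\le1/4$. Let $\eta>0$, and let $\ell_k\le1/4$ be deterministic. Suppose that for $N\le k<T$ we have $|Y_{k+1}-Y_k|\le\ell_k$ and*

$$\mathrm{sign}(Y_k)\,\mathbb E_k[Y_{k+1}-Y_k]\le-k^\eta\ell_k^2\qquad\text{whenever }|Y_k|>1/4.$$

*Then the probability that $|Y_k|\ge1$ at some finite time $k\in[N,T]$ is at most $2\sum_{j>N}e^{-j^\eta/2}$.*

*Proof.* If $Y$ reaches $1$, it does so during an excursion above $1/4$. This excursion begins at some time $j>N$ with $Y_j\le1/2$.

Fix $j$. By Hoeffding's lemma, $\exp(j^\eta Y_k)$ is a supermartingale from time $j$ until the excursion ends or $T$ occurs. By the maximal inequality, this excursion reaches $1$ with probability at most $e^{-j^\eta/2}$. Sum over $j$, and repeat the argument for $-Y$. ∎

### B.2 A Nonlinear Auxiliary Sequence

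Let $\varphi(s)=|s|^{1+\delta}$, and let $Z$ be standard normal. Put $\bar\varphi=\mathbb E\varphi(Z/\sqrt2)$ and $v_t=\sqrt{(1-e^{-2t})/2}$. Define

$$\Psi(s)=\int_0^\infty\big(\mathbb E\varphi(e^{-t}s+v_tZ)-\bar\varphi\big)\,dt.$$

This even function solves the Ornstein–Uhlenbeck Poisson equation

$$\tfrac12\Psi''(s)-s\Psi'(s)=\bar\varphi-\varphi(s). \tag{21}$$

Its second derivative is

$$\Psi''(s)=\delta(1+\delta)\int_0^\infty e^{-2t}\,\mathbb E|e^{-t}s+v_tZ|^{\delta-1}\,dt.$$

The expectation is at most $Cv_t^{\delta-1}$. By Jensen's inequality, it is at least $(1+|s|)^{\delta-1}$. Integrating these bounds and differentiating (21) give

$$\frac{c}{1+|s|}\le\Psi''(s)\le C,\qquad|\Psi(s)|\le C(1+s^2),\qquad|\Psi'(s)|+|\Psi'''(s)|\le C(1+|s|). \tag{22}$$

Put $q=(1+\delta)/2$ and $\check x_{k,i}=x_{k,i}/\sqrt{\alpha_k}$. Define

$$z_k=y_k-\kappa_k\alpha_k^q\big(\Psi(\check x_{k,1})-\Psi(\check x_{k,2})\big).$$

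Since $b>(1+\delta)a$, we may fix $r\in(aq,b/2)$. Note that $b/2<b-a+aq$. Let $\varsigma=\min\{a/2,1-a\}$, and take $\theta,\nu>0$ so small that

$$\nu<a\delta/2,\qquad\theta r+3\nu<\varsigma,\qquad\theta r+\nu<r-aq,\qquad2\nu<b-a+aq-r. \tag{23}$$

We apply Lemma B.1 to the three processes

$$Y_k^{(1)}=k^{-\nu}\check x_{k,1},\qquad Y_k^{(2)}=k^{-\nu}\check x_{k,2},\qquad Y_k^{(3)}=k^rz_k.$$

Let $N$ be large. Let $U_N$ be the set of values of $w_N$ for which all three have modulus less than $1/4$. It is an open set containing the origin. Start from $w_N\in U_N$, and let $T$ be the first time at which one of the three has modulus at least $1$.

For $N\le k<T$, (22) and (23) give

$$|y_k-z_k|=o(k^{-r}),\qquad|y_k|\le2k^{-r}. \tag{24}$$

### B.3 Verification of the Drift Conditions

All estimates in this subsection are for $N\le k<T$.

**The fast coordinates.** By (3), (24) and $r>a/2$,

$$\check x_{k+1,i}-\check x_{k,i}=-\alpha_k\check x_{k,i}-\sqrt{\alpha_k}\,\xi_{k,i}+O(\alpha_kk^{\nu-\varsigma}). \tag{25}$$

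So, for $i=1,2$, the increments of $Y^{(i)}$ are bounded by $\ell_k=Ck^{-a/2-\nu}$. Their conditional mean is $-\alpha_kY_k^{(i)}+o(\alpha_k)$. The hypotheses of Lemma B.1 hold for any $\eta<2\nu$, once $N$ is large.

**The slow coordinate.** Expand $\Psi$ to second order, using (21), (22) and (25). This gives

$$\mathbb E_k\Psi(\check x_{k+1,i})-\Psi(\check x_{k,i})=\alpha_k\Big[\bar\varphi-\varphi(\check x_{k,i})\pm\tfrac12h(y_k)\Psi''(\check x_{k,i})+O(k^{2\nu-\varsigma})\Big],$$

with the plus sign for $i=1$ and the minus sign for $i=2$. On the other hand,

$$y_{k+1}-y_k=\beta_k\Big[y_k-\alpha_k^q\big(\varphi(\check x_{k,1})-\varphi(\check x_{k,2})\big)-\psi_k\Big].$$

The terms in $\varphi$ cancel in the increment of $z_k$. The coefficient $\kappa_k\alpha_k^q$ changes by a relative amount $O(1/k)$, which contributes $O(\beta_k\alpha_k^qk^{2\nu+a-1})$. Therefore

$$\mathbb E_kz_{k+1}-z_k=\beta_ky_k-\beta_k\alpha_k^q\Big[\tfrac12h(y_k)\big(\Psi''(\check x_{k,1})+\Psi''(\check x_{k,2})\big)+O(k^{2\nu-\varsigma})\Big]. \tag{26}$$

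Suppose that $|Y_k^{(3)}|>1/4$. By (24), $y_k$ has the same sign as $z_k$, and $|h(y_k)|\ge ck^{-\theta r}$. By (22), $\Psi''(\check x_{k,i})\ge ck^{-\nu}$. By (23), the error term in (26) is negligible next to the term in $h$. Using also $1/k=O(\beta_k)$, we get for large $N$

$$\mathrm{sign}(Y_k^{(3)})\,\mathbb E_k\big[Y_{k+1}^{(3)}-Y_k^{(3)}\big]\le\beta_k\big(C-ck^{\,r-aq-\theta r-\nu}\big)\le-\beta_k.$$

For the increments, (22), (23) and (25) give

$$|z_{k+1}-z_k|\le C\beta_k+C\kappa_k\alpha_k^q\big(k^\nu\sqrt{\alpha_k}+k^{2\nu-1}\big)\le C\beta_k.$$

So the increments of $Y^{(3)}$ are bounded by $\ell_k=Ck^{r-b}$. The hypotheses of Lemma B.1 hold for any $\eta<b-2r$, once $N$ is large.

**Conclusion.** Fix $0<\eta<\min\{2\nu,b-2r\}$. Uniformly over $w_N\in U_N$,

$$\mathbb P(T<\infty)\le6\sum_{j>N}e^{-j^\eta/2}\longrightarrow0\qquad(N\to\infty).$$

On $\{T=\infty\}$, we have $|x_{k,i}|\le k^\nu\sqrt{\alpha_k}\to0$ and $|y_k|\le2k^{-r}\to0$. This proves item 1.

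For item 2, fix $N$ for which the last bound is less than $1$. With probability $8^{-N}$, all noise terms before time $N$ vanish. On this event, $w_N$ is a continuous function of $w_0$ that fixes the origin. Hence $w_N\in U_N$ for all $w_0$ near the origin, and the Markov property completes the proof. ∎
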